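# Mass-preserving multistep Lagrange–Galerkin schemes: arbitrary order and sharp dependence on the viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $q\ge2$ we construct a mass-preserving multistep Lagrange–Galerkin scheme for convection–diffusion problems whose $\ell^\infty(L^2)$ error is $O\big(\tau^q+h^{k+1}/\sqrt{\nu+\tau+h^2}\big)$. The constant is independent of the viscosity $\nu\in[0,1]$, and no relation between $\nu$, the time step $\tau$ and the mesh size $h$ is needed. We also show that the two-step scheme of Futai, Kolbe, Notsu and Suzuki admits no unconditional viscosity-independent estimate. Its error constant can be reduced from $\exp(C/\nu)$ to $\exp(C\nu^{-1/3})$, and the exponent $1/3$ is optimal.

## 1. Introduction

Let $\Omega$ be a bounded Lipschitz polyhedron of dimension at most three, and let the velocity $u$ vanish on $\partial\Omega$. For $0\le\nu\le1$ we consider
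$$
\mathcal L\phi-\nu\Delta\phi=f\ \text{ in }\Omega\times(0,T),\qquad \nu\partial_n\phi=g\ \text{ on }\partial\Omega,\qquad \mathcal L\phi:=\partial_t\phi+\nabla\cdot(u\phi),
$$
discretized by continuous finite elements of degree $k\ge1$.

### Best previous results

* Futai, Kolbe, Notsu and Suzuki [1] combined the two-step method of Ewing and Russell with the Jacobian technique of Rui and Tabata [6]. Their main theorem gives $O(\tau^2+h^k)$ in the energy norm and, under elliptic regularity, $O(\tau^2+h^{k+1})$ in $\ell^\infty(L^2)$. It also gives $O(\tau^{3/2}+h^k)$ in a discrete $L^\infty(H^1)\cap H^1(L^2)$ norm. Their proof produces constants of size $\exp(C/\nu)$, and they note the absence of viscosity-independent estimates for multistep schemes.
* Bermejo and Colera [2] analyse conservative BDF schemes of order $q\le5$ along the characteristics. They obtain $O(\tau^q+h^{k+1})$ in the diffusive regime and $O(\tau^q+\min\{h^k,h^{k+1}/\tau\})$ in the advective regime, without exponential dependence on $1/\nu$. They also allow curved domains and tangential boundary velocities, which we do not treat.
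* For the one-step method for pure advection, Johnson [4] proved the better bound $h^{k+1}/\sqrt\tau$. Bermejo, Carpio and Saavedra [3] sharpened it to $\min\{h^k,h^{k+1}/\sqrt\tau\}$.
* Chrysafinos and Walkington [5] proved viscosity-independent estimates for single-step space–time methods in Lagrangian coordinates. Higher order there requires a coupled space–time system at each step.

### New results

**Theorem 1** gives self-starting, mass-preserving multistep schemes of every order $q$, which solve only symmetric positive definite spatial problems. On convex domains with quasi-uniform meshes, for example,
$$
\max_n\|\phi_h^n-\phi(t_n)\|_{L^2}\le C\Big(\tau^q+\frac{h^{k+1}}{\sqrt{\nu+\tau+h^2}}\Big),\qquad 0\le\nu\le1, \tag{1}
$$
with no coupling of $\nu,\tau,h$. This removes the restriction $q\le5$ and replaces $h^{k+1}/\tau$ in [2] by $h^{k+1}/\sqrt\tau$. For $\tau\sim h$ and $\nu\le h^2$ the spatial order rises from $k$ to $k+\frac12$. The order $\tau^{3/2}$ of [1] in the stronger norm becomes $\tau^q$.

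**Theorems 2 and 3** concern the unchanged scheme of [1]. Its best unconditional error constant is $\exp(C\nu^{-1/3})$, up to the value of $C$. The constant is independent of $\nu$ when $\tau^{5/2}\lesssim\nu+h_{\min}^2$, a condition that permits unbounded Courant numbers.

The new schemes use a one-step difference for transport and obtain high order from an Adams-type quadrature of the diffusion, with a dominant implicit weight. Such formulas go back to the contractive methods of Nevanlinna and Liniger [8]. Transported diffusion terms occur in the Crank–Nicolson scheme of [7]. The use of numerical dissipation to gain $\sqrt\tau$ is Johnson's idea [4], and the negative-norm bound (10) follows Douglas and Russell [9].

## 2. Setting and results

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, $\|\cdot\|_m$ for the $H^m$ norm, and $\|\cdot\|_\infty$ for the supremum norm. Matrices carry the operator norm. We always assume $u\in C([0,T];W_0^{1,\infty})$. The exact solution satisfies
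$$
(\mathcal L\phi,\psi)+\nu(\nabla\phi,\nabla\psi)=\langle F,\psi\rangle:=(f,\psi)+\int_{\partial\Omega}g\psi\qquad(\psi\in H^1(\Omega)). \tag{2}
$$

Let $V_h$ be the continuous $P_k$ space on a shape-regular mesh with element diameters in $[h_{\min},h]$, where $h\le1$. As in [1], all integrals are evaluated exactly. Let $P$ be the $L^2$ projection onto $V_h$. Let $R$ be the Ritz projection, defined by $(\nabla(v-Rv),\nabla\psi)=0$ for $\psi\in V_h$ and $\int_\Omega(v-Rv)=0$. Then $\|v-Rv\|_1\le Ch^k\|v\|_{k+1}$.

We say that **(R)** holds if the Neumann Laplacian on $\Omega$ is $H^2$-regular, as it is for convex $\Omega$. In that case $\|v-Rv\|\le Ch^{k+1}\|v\|_{k+1}$. For $L\ge1$ set
$$
\mathcal E(L)=\begin{cases}h^{k+1}\min\{h^{-1},\nu^{-1/2},L\}&\text{if (R) holds},\\ h^k&\text{otherwise.}\end{cases}
$$
In both cases $\mathcal E(L)\le h^k$ and $\|v-Rv\|\le C\mathcal E(L)\|v\|_{k+1}$.

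For a grid $0=t_0<\dots<t_N\le T$ with steps $\tau_n=t_n-t_{n-1}$, write $v^n=v(t_n)$ and
$$
\|v\|_{\ell^\infty}=\max_{0\le n\le N}\|v^n\|,\qquad \|v\|_{\ell^2}^2=\sum_{n=1}^N\tau_n\|v^n\|^2,\qquad \bar\partial v^n=\frac{v^n-v^{n-1}}{\tau_n}.
$$
For a map $Y:\Omega\to\Omega$ define the conservative transport operator
$$
S_Yv=(v\circ Y)\det\nabla Y .
$$
Constants $C,c$ may depend on $\Omega,T,u,k$, shape regularity and the fixed parameters of the scheme. They never depend on $\nu$, $h$, the time steps or $\phi$.

### 2.1 Schemes of arbitrary order

Fix $q\ge2$ and assume $u\in C^{q+1}(\overline\Omega\times[0,T])$.

**Projection.** Choose $\Pi=I$ or $\Pi=P$, and a constant $\Lambda\ge1$ such that $\|\nabla\Pi v\|\le\Lambda\|\nabla v\|$ on $H^1$. For $\Pi=I$ take $\Lambda=1$. For $\Pi=P$ this is the usual $H^1$ stability, which holds uniformly on quasi-uniform meshes.

**Lags.** Choose integers $0=m_0<\dots<m_{q-1}=s$. Let $\ell_j$ be the Lagrange basis for these nodes and put $w_j=\int_0^1\ell_j$. We require
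$$
\kappa:=w_0-\Lambda\sum_{j\ge1}|w_j|>0. \tag{3}
$$
Lemma 3 shows that $m_j=\lambda j^2$ works for every $q$ and every integer $\lambda\ge2\Lambda+1$. Shorter choices exist:

* For $q=2$, the lags $(0,2)$ give weights $(3,1)/4$. This two-step method satisfies (3) if $\Lambda<3$.
* For $q=3$, the lags $(0,2,4)$ give weights $(8,5,-1)/12$, which satisfy (3) if $\Lambda<4/3$.

**Time grid.** We assume $\tau_n\le\tau$ and $\tau_{n-1}\le\tau_n\le(1+\varepsilon)\tau_{n-1}$. For $n>s$ define $w_{nj}$ by
$$
\int_{t_{n-1}}^{t_n}p\,dt=\tau_n\sum_{j=0}^{q-1}w_{nj}\,p(t_{n-m_j})\qquad\text{for all polynomials } p \text{ of degree}<q.
$$
On a uniform grid $w_{nj}=w_j$. For $n\le s$ put $w_{n0}=1$ and omit all terms with $j\ge1$.

**Characteristics.** Let $X(t;t_n)$ be the flow of $u$, with $X(t_n;t_n)=\mathrm{id}$. Put $X_{n,0}=\mathrm{id}$. For $1\le i\le\min(n,s)$ choose maps with
$$
X_{n,i}-\mathrm{id}\in W_0^{1,\infty},\qquad\|X_{n,i}-X(t_{n-i};t_n)\|_{W^{1,\infty}}\le C\tau_n^{q+1}. \tag{4}
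$$
By Taylor's formula, one explicit choice is
$$
X_{n,i}(x)=x+\sum_{l=1}^q\frac{(t_{n-i}-t_n)^l}{l!}\big[(\partial_t+u\cdot\nabla)^{l-1}u\big](x,t_n).
$$
Write $S_{n,i}=S_{X_{n,i}}$ and $B_{nj}\psi=\Pi(\psi\circ X_{n,m_j}^{-1})$.

**The scheme.** Given $\phi_h^0\in V_h$, find $\phi_h^n\in V_h$ such that, for all $\psi\in V_h$,
$$
(\phi_h^n-S_{n,1}\phi_h^{n-1},\psi)+\tau_n\sum_jw_{nj}\Big[\nu(\nabla\phi_h^{n-m_j},\nabla B_{nj}\psi)-\langle F^{n-m_j},B_{nj}\psi\rangle\Big]=0. \tag{5}
$$
The unknown enters through the symmetric form $(\cdot,\cdot)+\nu\tau_nw_{n0}(\nabla\cdot,\nabla\cdot)$.

No inverse maps need to be computed. For $\Pi=I$ one changes variables. For $\Pi=P$ one computes, by one mass-matrix solve per step, the function $z_h^m\in V_h$ with $(z_h^m,\psi)=\langle F^m,\psi\rangle-\nu(\nabla\phi_h^m,\nabla\psi)$. The bracket in (5) then equals $-(S_{n,m_j}z_h^{n-m_j},\psi)$.

Set
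$$
[\phi]_q=\sum_{i=0}^{q+1}\|\phi\|_{C^i(H^{q+1-i})}+\|\phi\|_{C^1(H^{k+1})}+\|\mathcal L\phi\|_{C(H^{k+1})}.
$$

**Theorem 1.** *Assume (3) and (4). There are $\varepsilon,\tau_*\in(0,1]$, independent of $\nu$ and $h$, such that the following hold for all $\tau\le\tau_*$ and $\nu\in[0,1]$.*

*(a) The scheme is uniquely solvable and preserves mass:*
$$
\int_\Omega\phi_h^n=\int_\Omega\phi_h^{n-1}+\tau_n\sum_jw_{nj}\langle F^{n-m_j},1\rangle .
$$
*If $g=0$, then $\|\phi_h\|_{\ell^\infty}+\sqrt\nu\|\nabla\phi_h\|_{\ell^2}\le C(\|\phi_h^0\|+\|f\|_{\ell^2})$.*

*In (b) and (c), let $\phi$ solve (2), with $[\phi]_q<\infty$, and take $\phi_h^0=R\phi^0$.*

*(b) For either choice of $\Pi$,*
$$
\|\phi_h-\phi\|_{\ell^\infty}+\sqrt\nu\|\nabla(\phi_h-\phi)\|_{\ell^2}\le C\big(\tau_1^2+\tau^q+\mathcal E(\sqrt N)+\sqrt\nu\,h^k\big)[\phi]_q .
$$

*(c) If $\Pi=P$, then*
$$
\|\phi_h-\phi\|_{\ell^\infty}\le C\big(\tau_1^2+\tau^q+\mathcal E(\sqrt N)\big)[\phi]_q,
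$$
$$
\nu\|\nabla(\phi_h-\phi)\|_{\ell^\infty}+\sqrt\nu\|\bar\partial(\phi_h-\phi)\|_{\ell^2}\le C\big(\tau_1^{3/2}+\tau^q+h^k\big)[\phi]_q .
$$

The grid $\tau_n=\min\{\tau,(1+\varepsilon)^{n-1}\tau^q\}$ has only $O(1+|\log\tau|)$ steps shorter than $\tau$. On this grid $N\le C/\tau$ and the $\tau_1$ terms are at most $\tau^q$. Hence (c) gives (1) under (R). For $q=2$, a uniform grid already gives (1).

### 2.2 The scheme of Futai, Kolbe, Notsu and Suzuki

Now let $t_n=n\tau$ and $N=\lfloor T/\tau\rfloor$. As in [1], assume $\nu>0$, $\tau<1$ and $\tau\|\nabla u\|_\infty\le1/8$. Put
$$
X^n=\mathrm{id}-\tau u^n,\qquad\tilde X^n=\mathrm{id}-2\tau u^n,\qquad S_n=S_{X^n},\qquad\tilde S_n=S_{\tilde X^n}.
$$
The scheme of [1] is, for $\psi\in V_h$,
$$
\begin{aligned}
(\phi_h^1-S_1\phi_h^0,\psi)+\nu\tau(\nabla\phi_h^1,\nabla\psi)&=\tau\langle F^1,\psi\rangle,\\
(3\phi_h^n-4S_n\phi_h^{n-1}+\tilde S_n\phi_h^{n-2},\psi)+2\nu\tau(\nabla\phi_h^n,\nabla\psi)&=2\tau\langle F^n,\psi\rangle\quad(n\ge2).
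\end{aligned}\tag{6}
$$
We allow any initial value with $\|\phi_h^0-R\phi^0\|\le\|\phi^0-R\phi^0\|$. This includes the projection used in [1]. Indeed, for that projection $e=\phi_h^0-R\phi^0$ satisfies $\|e\|^2+\nu\|\nabla e\|^2=(\phi^0-R\phi^0,e)$.

We use the same regularity of $\phi$ as [1]:
$$
\|\phi\|_*=\|\phi\|_{H^3(\Omega\times(0,T))}+\|\phi\|_{H^2(0,T;H^{k+1})}.
$$

**Theorem 2.** *Assume in addition that $\partial_tu\in L^\infty$. Put*
$$
\mu=\nu+h_{\min}^2,\qquad\Theta=\min\{\tau^{-1},\tau^5/\mu^2\}.
$$
*Then $\Theta\le\mu^{-1/3}\le\nu^{-1/3}$, and the solution of (6) satisfies*
$$
\|\phi_h-\phi\|_{\ell^\infty}\le Ce^{C\Theta}\big(\tau^2+\mathcal E(\tau^{-3/4})\big)\|\phi\|_* .
$$
*The same bound, plus $C\sqrt\nu\,h^k\|\phi\|_*$, holds for $\sqrt\nu\|\nabla(\phi_h-\phi)\|_{\ell^2}$.*

**Theorem 3.** *Let $\Omega=(-6,6)$, $T=1$ and $u(x,t)=t\chi(x)$, where $\chi\in C_c^\infty(\Omega)$, $0\le\chi\le1$ and $\chi=1$ on $[-5,5]$. Fix $m\in\mathbb N$. There is $c>0$ with the following property. For all small $\nu>0$ and $\tau=(100\nu)^{1/3}$, there are data with a smooth solution $\phi\ne0$ of (2) such that, on all sufficiently fine meshes, the solution of (6) satisfies*
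$$
\|\phi_h^N-\phi^N\|\ge\exp(c\nu^{-1/3})\,\|\phi\|_{H^m(\Omega\times(0,1))}.
$$

Thus no Sobolev regularity of $\phi$ yields an unconditional viscosity-independent estimate for (6).

## 3. Three lemmas

Call $Y$ *admissible* if $Y-\mathrm{id}\in W_0^{1,\infty}$ and $\|\nabla Y-I\|_\infty\le\frac12$. Write $|Y|=\|Y-\mathrm{id}\|_{W^{1,\infty}}$.

**Lemma 1.** *An admissible $Y$ is a bi-Lipschitz bijection of $\Omega$, and $S_Y^*\psi=\psi\circ Y^{-1}$. For admissible $Y,Z$,*
$$
|(S_Yv,S_Yw)-(v,w)|\le C|Y|\,\|v\|\|w\|,\qquad\|\nabla S_Y^*\psi\|\le(1+C|Y|)\|\nabla\psi\|, \tag{7}
$$
$$
\begin{aligned}
\|(S_Y-S_Z)v\|&\le C\big(\|Y-Z\|_\infty\|\nabla v\|+\|\nabla(Y-Z)\|_\infty\|v\|\big),\\
\|(S_Y-S_Z)^*\psi\|&\le C\|Y-Z\|_\infty\|\nabla\psi\|.
\end{aligned}\tag{8}
$$

*Proof.* Extended by zero, $Y-\mathrm{id}$ is a contraction of the whole space. Hence $Y$ is a bi-Lipschitz bijection of the whole space. It fixes the complement of $\Omega$, so it maps $\Omega$ onto $\Omega$.

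We have $J:=\det\nabla Y\ge c$, $J=1+O(|Y|)$ and $(\nabla Y)^{-1}=I+O(|Y|)$. A change of variables gives the formula for $S_Y^*$ and the identity $(S_Yv,S_Yw)=\int vw\,(J\circ Y^{-1})$. With the chain rule, this proves (7).

The maps $Y_\theta=Z+\theta(Y-Z)$, $0\le\theta\le1$, are admissible. For smooth $v$,
$$
v\circ Y-v\circ Z=\int_0^1(\nabla v\circ Y_\theta)\cdot(Y-Z)\,d\theta .
$$
By density, $\|v\circ Y-v\circ Z\|\le C\|Y-Z\|_\infty\|\nabla v\|$ on $H^1$. The first bound in (8) follows because the determinant is locally Lipschitz. For the second, take $v=\psi\circ Z^{-1}$ and use $(S_Y-S_Z)^*\psi=(v\circ Z-v\circ Y)\circ Y^{-1}$. ∎

**Lemma 2.** *(i) Let $\eta=\phi-R\phi$, with $\|\phi\|_{C^1(H^{k+1})}\le C$. If $Y$ is admissible and $|t-t'|+|Y|\le C\tau_n$, then*
$$
\|\eta(t)-S_Y\eta(t')\|\le C\tau_nh^k. \tag{9}
$$
*Under (R), also*
$$
|(\eta(t)-S_Y\eta(t'),\psi)|\le C\tau_nh^{k+1}\|\psi\|_1 . \tag{10}
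$$

*(ii) Let $Y_n$ be admissible with $|Y_n|\le C\tau_n$. For sequences $\zeta^n,e^n$ in $L^2$, put $d^n=e^n-S_{Y_n}e^{n-1}$. Then, for $1\le l\le M\le N$,*
$$
\Big|\sum_{n=l}^M(\zeta^n-S_{Y_n}\zeta^{n-1},e^n)\Big|\le C\max_{l-1\le n\le M}\|\zeta^n\|\,\Big(\|e\|_{\ell^\infty}+\sum_{n=1}^N\|d^n\|\Big). \tag{11}
$$

*Proof.* For (i), split the expression as $\int_{t'}^t\partial_t\eta+(I-S_Y)\eta(t')$. Apply the Ritz estimates and (8) with $Z=\mathrm{id}$. Use the first line of (8) for (9) and the second for (10).

For (ii), the summand equals
$$
(\zeta^n,e^n)-(S_{Y_n}\zeta^{n-1},S_{Y_n}e^{n-1})-(S_{Y_n}\zeta^{n-1},d^n).
$$
By (7), the first two terms telescope up to errors $C\tau_n\|\zeta^{n-1}\|\|e^{n-1}\|$. ∎

**Lemma 3.** *If $\lambda\ge2\Lambda+1$, the lags $m_j=\lambda j^2$ satisfy (3) for every $q$.*

*Proof.* Put $r=q-1$. On $[0,1]$, the function $\ell_0(\sigma)=\prod_{i=1}^r(1-\sigma/(\lambda i^2))$ is positive and decreasing. For $1\le j\le r$ and $\sigma\in[0,1]$,
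$$
\frac{|\ell_j(\sigma)|}{\ell_0(\sigma)}
=\frac{\sigma}{\lambda j^2-\sigma}\prod_{\substack{1\le i\le r\\ i\ne j}}\frac{i^2}{|i^2-j^2|}
=\frac{\sigma}{\lambda j^2-\sigma}\cdot\frac{2(r!)^2}{(r-j)!\,(r+j)!}
\le\frac{2\sigma}{(\lambda-1)j^2}.
$$
Since $\ell_0$ decreases, $\int_0^1\sigma\ell_0\,d\sigma\le w_0/2$. Therefore
$$
\Lambda\sum_{j\ge1}|w_j|\le\frac{\Lambda\pi^2}{6(\lambda-1)}\,w_0\le\frac{\pi^2}{12}\,w_0<w_0 .\qquad∎
$$

## 4. Proof of Theorem 1

For small $\tau_*$, the maps in (4) and the exact flows over the same intervals are admissible, and $|X_{n,i}|\le C\tau_n$. By (7),
$$
\|\nabla B_{nj}\psi\|\le\Lambda(1+C_1\tau)\|\nabla\psi\|,\qquad\|S_{n,i}v\|\le(1+C_1\tau)\|v\|, \tag{12}
$$
where $C_1$ does not depend on $\varepsilon\le1$. Also $B_{n0}\psi=\psi$ on $V_h$.

**Step 1: dominance.** For $n>s$, the weights $w_{nj}$ depend continuously on finitely many step ratios, and they equal $w_j$ when these ratios are 1. For $n\le s$ we have $w_{n0}=1\ge w_0$, because $0\le\ell_0\le1$ on $[0,1]$. We can therefore fix $\varepsilon$ and $\tau_*$ so that
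$$
w_{n0}\ge w_0-\frac\kappa4,\qquad
\Lambda(1+C_1\tau)|w_{nj}|\sqrt{\tau_n/\tau_{n-m_j}}\le\Lambda|w_j|+\frac{\kappa}{4q}\quad(j\ge1,\ n>s).
$$
For numbers $a_n\ge0$, Cauchy–Schwarz gives $\sum_{s<n\le M}\sqrt{\tau_n\tau_{n-m_j}}\,a_na_{n-m_j}\le\sum_{n=1}^M\tau_na_n^2$. Hence
$$
\sum_{n=1}^M\tau_n\Big[w_{n0}a_n^2-\Lambda(1+C_1\tau)\sum_{j\ge1}|w_{nj}|a_{n-m_j}a_n\Big]\ge\frac\kappa2\sum_{n=1}^M\tau_na_n^2 . \tag{13}
$$

**Step 2: stability.** Suppose that $e^n\in V_h$ and functionals $\rho^n$ satisfy
$$
(e^n-S_{n,1}e^{n-1},\psi)+\nu\tau_n\sum_jw_{nj}(\nabla e^{n-m_j},\nabla B_{nj}\psi)=\rho^n(\psi)\qquad(\psi\in V_h). \tag{14}
$$
Put $d^n=e^n-S_{n,1}e^{n-1}$ and
$$
Q^2=\|e\|_{\ell^\infty}^2+\sum_{n=1}^N\|d^n\|^2+\nu\|\nabla e\|_{\ell^2}^2 .
$$
We claim that
$$
\max_M\Big|\sum_{n=1}^M\rho^n(e^n)\Big|\le KQ\quad\Longrightarrow\quad Q\le C(\|e^0\|+K). \tag{15}
$$
Take $\psi=2e^n$ in (14). By (7),
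$$
2(d^n,e^n)=\|e^n\|^2-\|S_{n,1}e^{n-1}\|^2+\|d^n\|^2\ge\|e^n\|^2-(1+C\tau_n)\|e^{n-1}\|^2+\|d^n\|^2 .
$$
Sum over $n$, and use (12) and (13) with $a_n=\|\nabla e^n\|$:
$$
\|e^M\|^2+\sum_{n=1}^M\big(\|d^n\|^2+\kappa\nu\tau_n\|\nabla e^n\|^2\big)\le\|e^0\|^2+2KQ+C\sum_{n=1}^M\tau_n\|e^{n-1}\|^2 .
$$
The discrete Gronwall inequality gives $Q^2\le C(\|e^0\|^2+KQ)$, which proves (15).

Part (a) now follows. Solvability holds because $w_{n0}>0$. The mass identity is (5) with $\psi=1$, since $S_{n,1}^*1=B_{nj}1=1$. The stability bound is (15) with $e=\phi_h$ and $K=C\|f\|_{\ell^2}$.

**Step 3: consistency.** Normalize $[\phi]_q=1$. Put $z=\mathcal L\phi$ and
$$
r^n=\phi^n-S_{n,1}\phi^{n-1}-\tau_n\sum_jw_{nj}S_{n,m_j}z^{n-m_j}.
$$
Let $G(t)=S_{X(t;t_n)}\phi(t)$. The chain rule and Liouville's formula give $G^{(i)}(t)=S_{X(t;t_n)}\mathcal L^i\phi(t)$. Hence $\|G^{(i)}(t)\|\le C$ for $i\le q+1$.

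With exact flows in place of $X_{n,i}$, the residual $r^n$ would equal
$$
\int_{t_{n-1}}^{t_n}G'\,dt-\tau_n\sum_jw_{nj}G'(t_{n-m_j}).
$$
The weights are bounded and $t_n-t_{n-s}\le s\tau_n$ for $n>s$. By Taylor's formula, this quadrature error is $O(\tau_n^{q+1})$ for $n>s$ and $O(\tau_n^2)$ for $n\le s$. By (4) and (8), using the approximate maps adds $O(\tau_n^{q+1})$. Thus
$$
\|r^n\|\le C\tau_1^2\quad(n\le s),\qquad\|r^n\|\le C\tau_n^{q+1}\quad(n>s). \tag{16}
$$

**Step 4: the error.** Let $\eta=\phi-R\phi$ and $e^n=\phi_h^n-R\phi^n$, so that $e^0=0$. Insert (2), tested with $B_{nj}\psi\in H^1$, into (5). This gives (14) with
$$
\begin{aligned}
\rho^n(\psi)={}&(\eta^n-S_{n,1}\eta^{n-1},\psi)-(r^n,\psi)\\
&+\tau_n\sum_jw_{nj}\Big[\nu(\nabla\eta^{n-m_j},\nabla B_{nj}\psi)-(S_{n,m_j}(I-\Pi)z^{n-m_j},\psi)\Big].
\end{aligned}\tag{17}
$$
We bound the contribution of each term to $\sum_{n\le M}\rho^n(e^n)$.

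* By (9), the first term contributes at most $Ch^kQ$. Under (R), estimate (10) also bounds it by $Ch^{k+1}\nu^{-1/2}Q$. Since $\sum\|d^n\|\le\sqrt N\,Q$, estimate (11) bounds it by $Ch^{k+1}\sqrt N\,Q$. Its contribution is therefore at most $C\mathcal E(\sqrt N)Q$.
* By (16), the second term contributes at most $C(\tau_1^2+\tau^q)Q$.
* If $\Pi=I$, the second term in the bracket vanishes, and the first contributes at most $C\sqrt\nu\,h^kQ$.
* If $\Pi=P$, then $B_{nj}\psi\in V_h$, so the first term in the bracket vanishes. The second contributes at most $C\mathcal E(\sqrt N)Q$, because $\|(I-P)z\|\le\|(I-R)z\|$.

By (15),
$$
Q\le C\big(\tau_1^2+\tau^q+\mathcal E(\sqrt N)\big)\qquad\text{if }\Pi=P. \tag{18}
$$
For $\Pi=I$ the same holds with $C\sqrt\nu\,h^k$ added. Adding the estimates for $\eta$ proves (b) and the first inequality in (c).

**Step 5: the stronger norm.** Let $\Pi=P$ and $\nu>0$. Define $A:V_h\to V_h$ by $(Av,\psi)=(\nabla v,\nabla\psi)$. By (17), $\rho^n$ is now an $L^2$ function, and (14) becomes
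$$
\bar\partial e^n+\nu\sum_jw_{nj}PS_{n,m_j}Ae^{n-m_j}=b^n:=\tau_n^{-1}P\big(\rho^n+(S_{n,1}-I)e^{n-1}\big). \tag{19}
$$
By (8), (9) and (17), $\|b^n\|\le C(h^k+\|r^n\|/\tau_n+\|e^{n-1}\|_1)$. Then (16), (18) and $e^0=0$ give
$$
\|b\|_{\ell^2}\le C\nu^{-1/2}(\tau_1^{3/2}+\tau^q+h^k).
$$
Test (19) with $\nu\tau_nAe^n$ and sum. Using (12), $\Lambda\ge1$ and (13) with $a_n=\|Ae^n\|$, we obtain
$$
\frac\nu2\|\nabla e^M\|^2+\frac{\kappa\nu^2}2\sum_{n=1}^M\tau_n\|Ae^n\|^2\le\nu\sum_{n=1}^M\tau_n\|b^n\|\|Ae^n\| .
$$
Hence $\sqrt\nu\|\nabla e\|_{\ell^\infty}+\nu\|Ae\|_{\ell^2}\le C\|b\|_{\ell^2}$. Equation (19) then gives $\|\bar\partial e\|_{\ell^2}\le C\|b\|_{\ell^2}$. Multiply by $\sqrt\nu$ and use $\|\nabla\eta^n\|+\|\bar\partial\eta^n\|\le Ch^k$. This proves the second inequality in (c). ∎

## 5. Proof of Theorem 2

First, $\Theta\le(\tau^{-1})^{5/6}(\tau^5/\mu^2)^{1/6}=\mu^{-1/3}$.

Normalize $\|\phi\|_*=1$, which also bounds $\phi$ in $C^1(H^{k+1})$. Put
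$$
\eta=\phi-R\phi,\qquad e^n=\phi_h^n-R\phi^n,\qquad K=\tau^2+\mathcal E(\tau^{-3/4}).
$$
It suffices to prove $\|e\|_{\ell^\infty}+\sqrt\nu\|\nabla e\|_{\ell^2}\le Ce^{C\Theta}K$.

The sequence $e^n$ satisfies (6) with right-hand sides $(\rho^n,\psi)$, where
$$
\rho^1=\eta^1-S_1\eta^0-r^1,\qquad\rho^n=3\eta^n-4S_n\eta^{n-1}+\tilde S_n\eta^{n-2}-r^n\quad(n\ge2).
$$
Here $r^1=\phi^1-S_1\phi^0-\tau(\mathcal L\phi)^1$ and $r^n=3\phi^n-4S_n\phi^{n-1}+\tilde S_n\phi^{n-2}-2\tau(\mathcal L\phi)^n$. The truncation estimates of [1, Lemma 4 and the remark following it] do not involve $\nu$. They state that
$$
\|r^1\|\le C\tau^2\|\phi\|_{H^3(\Omega\times(0,T))},\qquad\|r^n\|\le C\tau^{5/2}\|\phi\|_{H^3(\Omega\times(t_{n-2},t_n))}\quad(n\ge2).
$$
Consequently $\sum_n\|r^n\|\le C\tau^2$, and $\|e^0\|+\|\rho^n\|\le CK$.

**Step 1: a crude bound.** Testing with $e^n$, and setting $e^{-1}=0$, gives
$$
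\|e^n\|+\sqrt{\nu\tau}\|\nabla e^n\|\le C(\|e^{n-1}\|+\|e^{n-2}\|+K).
$$
By induction,
$$
\|e^n\|+\sqrt{\nu\tau}\|\nabla e^n\|\le C^nK\qquad(n\ge1). \tag{20}
$$
Put $\beta=\tau+\tau^3/\mu$, and let $c_0\in(0,1]$ be a small constant fixed below. If $\beta>c_0$, then $\tau>c_0/2$ or $\tau^5/\mu^2>c_0^2/(4\tau)$. In either case $N\le C(1+\Theta)$, so (20) proves the theorem. It also does so if $N\le2$.

From now on assume $N\ge3$ and $\beta\le c_0$. Then $\tau^3\le\mu$, $\Theta=\tau^5/\mu^2$ and $N\beta^2\le C(1+\Theta)$.

**Step 2: the composition defect.** Let $D_n=\tilde S_n-S_nS_{n-1}$. The map $X^{n-1}\circ X^n$ is admissible, and $S_nS_{n-1}=S_{X^{n-1}\circ X^n}$. The difference
$$
\tilde X^n-X^{n-1}\circ X^n=\tau(u^{n-1}\circ X^n-u^n)
$$
is $O(\tau^2)$, and its gradient is $O(\tau)$. The inverse inequality gives
$$
\mu\|\nabla v\|^2\le\nu\|\nabla v\|^2+C\|v\|^2\qquad(v\in V_h). \tag{21}
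$$
By (8) and (21), for $v\in V_h$,
$$
\|D_nv\|^2\le C\beta\tau(\nu\|\nabla v\|^2+\|v\|^2),\qquad\|D_n^*v\|\le C\tau^2\|\nabla v\|. \tag{22}
$$

**Step 3: the energy inequality.** Define
$$
d^n=e^n-S_ne^{n-1},\qquad\delta^n=d^n-S_nd^{n-1},\qquad E_n=\|e^n\|^2+\|2e^n-S_ne^{n-1}\|^2 .
$$
We use Dahlquist's identity for BDF2,
$$
2(3a-4b+c,a)=\|a\|^2+\|2a-b\|^2-\|b\|^2-\|2b-c\|^2+\|a-2b+c\|^2,
$$
with $a=e^n$, $b=S_ne^{n-1}$ and $c=S_nS_{n-1}e^{n-2}$. Testing the error equation with $2e^n$ and applying (7) gives
$$
E_n+\|\delta^n\|^2+4\nu\tau\|\nabla e^n\|^2\le(1+C\tau)E_{n-1}+2(\rho^n,e^n)-2(D_ne^{n-2},e^n). \tag{23}
$$
Write $v=e^{n-2}$. Then
$$
e^n=c+d^n+S_nd^{n-1},\qquad 2(D_nv,c)=\|\tilde S_nv\|^2-\|c\|^2-\|D_nv\|^2 .
$$
By (7), $\big|\|\tilde S_nv\|^2-\|c\|^2\big|\le C\tau\|v\|^2$. For small $c_0$, estimate (22) and Young's inequality therefore give
$$
2|(D_ne^{n-2},e^n)|\le\nu\tau\|\nabla e^{n-2}\|^2+C\tau\|e^{n-2}\|^2+C\beta\big(\|d^n\|^2+\|d^{n-1}\|^2\big). \tag{24}
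$$

**Step 4: first differences.** Define
$$
Q_M^2=\max_{0\le n\le M}\|e^n\|^2+\sum_{n=2}^M\|\delta^n\|^2+\nu\tau\sum_{n=1}^M\|\nabla e^n\|^2,\qquad Q=Q_N .
$$
By (20), $Q_2\le CK$. For $n\ge2$,
$$
\|d^n\|^2=(d^n,e^n)-(S_nd^{n-1},S_ne^{n-1})-(\delta^n,S_ne^{n-1}).
$$
For $n\le M$ the first two terms telescope, by (7), up to errors $C\tau Q_M^2$. Thus
$$
\sum_{n=1}^M\|d^n\|^2\le CQ_M^2+C\sum_{n=2}^M\|\delta^n\|\|e^{n-1}\|. \tag{25}
$$
In particular $\sum_{n=1}^N\|d^n\|^2\le C\sqrt N\,Q^2$, and so
$$
\sum_{n=1}^N\|d^n\|\le C\tau^{-3/4}Q. \tag{26}
$$

**Step 5: the residual.** We claim that
$$
\Big|\sum_{n=3}^M(\rho^n,e^n)\Big|\le CKQ. \tag{27}
$$
The terms $r^n$ contribute at most $C\tau^2Q$. The remaining part of $\rho^n$ equals
$$
4(\eta^n-S_n\eta^{n-1})-(\eta^n-\tilde S_n\eta^{n-2}).
$$
By (9) it contributes at most $Ch^kQ$. Under (R), estimate (10) also gives the bound $Ch^{k+1}\nu^{-1/2}Q$.

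For the third bound under (R), write the same expression as
$$
\zeta^n-S_n\zeta^{n-1}+D_n\eta^{n-2},\qquad\zeta^n=3\eta^n-S_n\eta^{n-1}.
$$
By (11) and (26), the $\zeta$ terms contribute at most $Ch^{k+1}\tau^{-3/4}Q$. By (21), (22) and $\tau^3\le\mu$,
$$
\sum_n|(D_n\eta^{n-2},e^n)|\le Ch^{k+1}\tau\|\nabla e\|_{\ell^2}\le Ch^{k+1}\tau\mu^{-1/2}Q\le Ch^{k+1}\tau^{-1/2}Q .
$$
This proves (27).

**Step 6: conclusion.** Sum (23) from $n=3$ to $M'$, and maximize over $M'\le M$. By (24), (25) and (27),
$$
Q_M^2\le C(K^2+KQ)+C\tau\sum_{n<M}Q_n^2+C\beta Q_M^2+C\beta\sum_{n=2}^M\|\delta^n\|Q_{n-1}.
$$
Fix $c_0$ so small that also $C\beta\le\frac14$. The last term is at most $\frac14Q_M^2+C\beta^2\sum_{n<M}Q_n^2$. Hence
$$
Q_M^2\le C(K^2+KQ)+C(\tau+\beta^2)\sum_{n<M}Q_n^2 .
$$
Since $N(\tau+\beta^2)\le C(1+\Theta)$, Gronwall's inequality gives $Q^2\le Ce^{C\Theta}(K^2+KQ)$. Therefore $Q\le Ce^{C\Theta}K$. ∎

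## 6. Proof of Theorem 3

We construct a complex-valued example. The equations have real coefficients, so its real or imaginary part is a real example. All integrals below are bilinear.

Put $\xi=\pi/\tau^2$. Fix $b,\zeta\in C_c^\infty(-1,1)$ with $\int b=1$ and $\zeta(0)=1$. Define
$$
\phi(x,t)=\zeta(t/\tau)\,b(x)e^{i\xi x},\qquad f=\mathcal L\phi-\nu\phi_{xx},\qquad g=0 .
$$
Then $\|\phi\|_{H^m(\Omega\times(0,1))}\le C_m\tau^{-2m}$. Moreover $\phi^n=0$ and $F^n=0$ for all $n\ge1$.

Let $v^n$ solve (6) with $H^1(\Omega)$ in place of $V_h$ and with $v^0=\phi^0$. Each step is a coercive elliptic problem whose right-hand side depends continuously in $L^2$ on the earlier values. By Céa's lemma and induction, $\phi_h^n\to v^n$ in $L^2$ as $h\to0$, for fixed $\nu$ and $\tau$.

Since $N\ge(100\nu)^{-1/3}-1$, powers of $\tau$ are negligible against $(5/4)^N$. It therefore suffices to prove
$$
\|v^N\|\ge c\,(5/4)^N. \tag{28}
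$$

**Localization.** Let $\alpha=\tau^{-2}$ and $W=e^{\alpha|x|}$. Then $\nu\tau\alpha^2=1/100$, and
$$
\operatorname{Re}\int v_x\,(W^2\bar v)_x=\|(Wv)_x\|^2-\alpha^2\|Wv\|^2 .
$$
Test the equation for $v^n$ with $W^2\overline{v^n}$. Since $|u|\le1$, we get
$$
\|Wv^n\|\le C\big(e^{\alpha\tau}\|Wv^{n-1}\|+e^{2\alpha\tau}\|Wv^{n-2}\|\big),
$$
with the last term absent for $n=1$. Since $\|Wv^0\|\le Ce^\alpha$, induction gives $\|Wv^n\|\le C^{n+1}e^{\alpha(1+n\tau)}$. Hence
$$
\omega:=\max_{n\le N}\|v^n\|_{L^2(|x|>3)}\le C^Ne^{-1/\tau^2}. \tag{29}
$$

**Growth of one Fourier coefficient.** Fix $\theta\in C_c^\infty(-5,5)$ with $\theta=1$ on $[-4,4]$, and put $\psi=\theta e^{-i\xi x}$. On the support of $\psi$ we have $u^n=n\tau$. Thus
$$
\int(S_nv)\psi=\int v(x)\psi(x+n\tau^2)\,dx,\qquad\int(\tilde S_nv)\psi=\int v(x)\psi(x+2n\tau^2)\,dx .
$$
For $|x|\le3$, $n\le N$ and $\tau\le\frac12$,
$$
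\psi(x+n\tau^2)=(-1)^n\psi(x),\qquad\psi(x+2n\tau^2)=\psi(x),\qquad-\nu\tau\psi''(x)=\gamma\psi(x),
$$
where $\gamma=\nu\tau\xi^2=\pi^2/100<1/10$. Both $\psi$ and $\nu\tau\psi''$ are uniformly bounded on $\Omega$.

Put $y_n=(-1)^{n(n+1)/2}\int v^n\psi$. Testing the equation for $v^n$ with $\psi$ gives
$$
y_0=1,\qquad(1+\gamma)y_1=y_0+O(\omega),\qquad(3+2\gamma)y_n=4y_{n-1}+y_{n-2}+O(\omega)\quad(n\ge2).
$$
Without the $O(\omega)$ terms, the solution of this recursion is positive and satisfies $y_1\ge10/11$ and $y_n\ge\frac54y_{n-1}$ for $n\ge2$. The $O(\omega)$ terms change $y_N$ by at most $C^N\omega$. By (29) and $N\le1/\tau$, this change tends to zero as $\nu\to0$.

Thus $|y_N|\ge\frac12(5/4)^N$ for small $\nu$. Since $|y_N|\le C\|v^N\|$, this proves (28). ∎

## 7. Scope

The estimates involve Sobolev norms of the exact solution. These norms may grow as $\nu\to0$ when layers are present, and Theorem 1 requires more smoothness of $u$ and $\phi$ than [1]. Spatial quadrature errors are not analysed.

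Optimality is claimed only for the exponent $1/3$ in the unconditional constant for (6). Theorem 3 also shows that the exponent $5/2$ in the sufficient condition $\tau^{5/2}\lesssim\nu+h_{\min}^2$ cannot be raised to $3$. The intermediate range is not settled here.
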